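\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\cT}{{\cal T}}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf The energy-carrying velocity of inhomogeneous rolling tachyons
and D-brane decay without caustics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{abstract}
\noindent
Chung and L'Yi found that the plane tachyon waves of an unstable D$p$-brane
with phase velocity $v>c$ carry energy at the velocity $\beta=c^2/v$.
We extend this law to inhomogeneous solutions of the exact Dirac--Born--Infeld
equation. A rolling solution of any amplitude and shape which depends on one
spatial coordinate either forms a caustic in finite time, or converges
exponentially to a state in which all the energy moves at $\beta$.
Conversely, in every dimension, an arbitrary smooth positive density profile
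moving at $\beta$ is the final state of a regular solution.
For $p\ge3$ we also construct inhomogeneous solutions which are regular on the
whole of space-time. They contain a free function, and they exist for each of
the three motions: bouncing, crossing the potential hill, and approaching its
top. For $p=3$ a countable set of background densities is excluded.
\end{abstract}
\vfill
\end{titlepage}

\section{Introduction}

The decay of an unstable D-brane can be modelled by a Dirac--Born--Infeld (DBI)
action with a runaway potential \cite{action,KN}. A homogeneous tachyon rolls to
infinity and leaves pressureless matter behind \cite{Sen}. Chung and L'Yi
\cite{CL} studied the plane waves of this model. They showed that a wave of phase
velocity $v>c$ transports energy at $\beta=c^2/v$, and that it bounces off the
potential hill, crosses it, or tends to its top. These waves are Lorentz
transforms of homogeneous solutions.

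Less is known about solutions which are inhomogeneous in every frame. Felder,
Kofman and Starobinsky \cite{FKS} found caustics by numerical work and by a
free-streaming approximation. The approximation was extended to a formal series
in \cite{FK} and examined further in \cite{more}. Kwon and Lee \cite{KL} avoided
caustics by adding electromagnetic fields, but their solution is confined to
spatial strips. For the DBI equation without a potential, it has been shown that
plane waves form no caustic while the equation stays hyperbolic \cite{MNW,BGRV},
and the density blow-up of the related Chaplygin gas is analysed in \cite{KWZ}.
We know of no earlier proof of caustic formation for the rolling tachyon
equation itself, and of no localized deformation of a rolling solution known to
be regular through the whole decay.

In this paper we prove three results, with no approximation to the equation.
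First, for plane symmetric rolling data of any size, the law $\beta=c^2/v$ is
necessary for the absence of caustics. This gives explicit blow-up criteria, and
it proves the prediction of \cite{FKS} for an open dense set of periodic rolling
data. Second, the final density carried at the velocity $\beta$ is arbitrary, in
any dimension. Third, inhomogeneity does not force a caustic. For $p\ge3$ the
waves of \cite{CL} have infinite-dimensional families of deformations which are
regular at all times. The idea behind the last two results is that sound travels
only a finite distance during the decay. The time axis can then be closed up into
a smooth four-dimensional manifold, on which the radius serves as the evolution
variable.

Section 2 gives this form of the equation. Plane symmetric solutions are treated
in section 3, prescribed final densities in section 4, and eternal solutions in
section 5. The results are interpreted in section 6, and section 7 is the
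conclusion.

\section{Equation of motion for the tachyon field}

We set the speed of light, the brane tension and the tachyon scale equal to one.
The action is
\begin{equation}
S=-\int d^{p+1}x\;Vw,\qquad V=\frac1{\cosh T},\qquad
w=\sqrt{1+\partial_\mu T\partial^\mu T}.
\end{equation}
A solution is called {\em regular} if it is $C^2$ and $w>0$. With $\rho_m=V/w$ and
$\lambda=\tanh T$, the field equation and the energy-momentum tensor are
\begin{equation}\label{eom}
\partial_\mu(\rho_m\partial^\mu T)=-\lambda Vw,\qquad
\Theta^{\mu\nu}=\rho_m\partial^\mu T\partial^\nu T-Vw\,\eta^{\mu\nu}.
\end{equation}
The energy and momentum densities are $\rho=\rho_m(1+|\nabla T|^2)$ and
$P=-\rho_mT_t\nabla T$.

We work in the frame that moves with velocity $\beta=1/v$, where the wave fronts
$x=vt+{\rm const}$ of the laboratory are slices of constant time. Its
four-velocity is $U^\mu$. In this frame the law $\beta=1/v$ says that
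$\Theta^{\mu\nu}$ becomes proportional to $U^\mu U^\nu$.

As in \cite{KN,CL}, put $\cT=\sinh T$. Then
$W^2\equiv1+\cT^2-\cT_t^2+|\nabla\cT|^2=\rho_m^{-2}$, and (\ref{eom}) becomes
\begin{equation}\label{poly}
(1+\cT^2+|\nabla\cT|^2)(\cT_{tt}-\cT)+\cT|\nabla\cT|^2
-2\cT_t\nabla\cT\cdot\nabla\cT_t=(W^2\delta_{ij}-\cT_i\cT_j)\cT_{ij}.
\end{equation}
The waves of \cite{CL} are
\begin{equation}
\cT=f(t)=\tfrac12(Ae^t+Be^{-t})\not\equiv0,\qquad \mu\equiv AB=f^2-f'^2>-1 .
\end{equation}
The bounce has $\mu>0$, the crossing has $\mu<0$, and the marginal motion has
$\mu=0$. In the last case we take $f=e^t$, using the reflections of $t$ and $T$ and
a shift of $t$.

The speed of sound on this background is
\begin{equation}
\Omega(t)=\sqrt{\frac{1+\mu}{1+f^2}}\le1 .
\end{equation}
Give $\R\times S^3$ the metric $\Omega^2(dt^2+g_{S^3})$. If $A\neq0$, use near
$t=+\infty$ the coordinate $X\in\R^4$ with $|X|=s=e^{-t}$. The metric is
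$(\Omega/s)^2|dX|^2$, where
\[
(\Omega/s)^2=\frac{1+\mu}{s^2+(A+Bs^2)^2/4}.
\]
It therefore extends smoothly to the pole $X=0$. So do the vector field
$Z=\partial_t=-X\cdot\partial_X$ and the functions
\[
\Omega^2,\qquad \Omega f,\qquad \Omega f',\qquad
h\equiv\Omega'/\Omega=-\frac{(\Omega f)(\Omega f')}{1+\mu}.
\]
The same holds at $t=-\infty$ if $B\ne0$. Call the completed manifold $M$. For
$\mu\neq0$ it is a four-sphere. For $\mu=0$ it is $\R^4$ with a cylindrical end.
In terms of the distance $\sigma$ from the pole one then has $\Omega=\tanh\sigma$
and $\Omega f=\Omega f'=1/\cosh\sigma$. In every case $M$ has bounded geometry, and
the objects just listed are bounded with all derivatives. Functions of $t$ will be
regarded as $SO(4)$-invariant functions on $M$.

Direct differentiation gives
\begin{equation}\label{Lam}
(1-\partial_t^2)(\Omega u)=\Omega^3\Lambda u,\qquad
\Lambda=-\Delta_M+q,\qquad q=2+\frac{2-3\Omega^2}{1+\mu}.
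\end{equation}
This $\Lambda$ is the conformal Laplacian of $M$. With $\psi=\Omega u$, the integrals
$\int_Mu\Lambda u$ and $\int_Mu^2$ equal $|S^3|$ times $\int(\psi_t^2+\psi^2)dt$ and
$\int\Omega^2\psi^2dt$. Hence $\Lambda\ge1$ on invariant functions, and
$\|u\|_k=\|\Lambda^{k/2}u\|_{L^2(M)}$ is equivalent to the $H^k$ norm.

Now substitute
\begin{equation}\label{sub}
\cT=f+\Omega u,\qquad Y=Z+h,\qquad (\Omega u)_t=\Omega\,Yu .
\end{equation}
Dividing (\ref{poly}) by $\Omega$, we obtain
\begin{equation}\label{main}
K\Lambda u+(W^2\delta_{ij}-\Omega^2u_iu_j)u_{ij}
+2G\,\nabla u\cdot\nabla Yu-F|\nabla u|^2=0 .
\end{equation}
Here $\nabla$ acts on $x\in\R^p$, and
\begin{align}
F&=\Omega f+\Omega^2u,\qquad G=\Omega f'+\Omega^2Yu,\qquad
K=\Omega^2+F^2+\Omega^4|\nabla u|^2,\nonumber\\
W^2&=1+\mu+2(\Omega f\,u-\Omega f'\,Yu)
+\Omega^2\big(u^2-(Yu)^2+|\nabla u|^2\big).\label{coef}
\end{align}
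All coefficients are smooth on $M$, poles included, and $K=W^2=1+\mu$ for $u=0$.
At the pole $t=+\infty$ we have $Z=0$ and $h=-1$, so that
\begin{equation}\label{pole}
W^2=1+\mu+4\,{\rm sgn}(A)\sqrt{1+\mu}\;u .
\end{equation}

We shall use the standard theory of quasilinear wave equations \cite{Taylor}.
Smooth data have a unique local solution, and signals travel at finite speed. The
solution stays smooth and can be continued while its $C^2$ norm is bounded and the
equation is uniformly hyperbolic. We also use the Moser estimates for products,
commutators and compositions in $H^k$.

\section{Plane symmetric solutions}

Consider $T=T(t,x)$ with one spatial variable. Suppose that the data at $t=0$ are
smooth and bounded with all derivatives, and that the field is rolling down one
side of the hill:
\begin{equation}\label{data}
\inf T>0,\qquad \inf\,(T_t-|T_x|)>0,\qquad \inf w>0 .
\end{equation}
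No smallness is assumed. Let $[0,t_*)$ be the maximal interval of regular
existence, and put $\lambda_0=\tanh\inf T(0,\cdot)$.

Define $\theta\in(-\frac\pi2,\frac\pi2)$ and $\omega\in(0,\pi)$ by
$T_x=-\tan\theta$ and $T_t=\cos\omega/\cos\theta$. Set
\[
a=\theta+\omega,\quad b=\theta-\omega,\quad c_+=\sin a,\quad c_-=\sin b,\quad
D_\pm=\partial_t+c_\pm\partial_x .
\]
Then $w=\sin\omega/\cos\theta$ and
$\delta\equiv c_+-c_-=2\sin\omega\cos\theta>0$. One also finds
\begin{equation}\label{dens}
\rho=\frac{2V}\delta,\qquad P=\rho\,\frac{c_++c_-}2,\qquad
\Theta^{xx}=\rho c_+c_-,\qquad c_+c_-=\frac{T_t^2-1}{1+T_x^2},
\end{equation}
and
\begin{equation}\label{DT}
D_+T=\cos a,\qquad D_-T=\cos b .
\end{equation}
The field equation reads
$T_{tt}+(c_++c_-)T_{tx}+c_+c_-T_{xx}=\lambda\sin^2\omega$. Applying $D_-$ to the
first equation of (\ref{DT}) gives
$(\sin a+T_x\cos a)D_-a=-\lambda\sin^2\omega$, and the bracket equals
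$\sin\omega/\cos\theta$. The second equation is treated in the same way. Thus
\begin{equation}\label{relax}
D_-a=-\tfrac12\lambda\delta,\qquad D_+b=\tfrac12\lambda\delta .
\end{equation}
We call the integral curves of $D_\pm$ the $(\pm)$-characteristics.

By (\ref{data}) there is $a_0<\pi/2$ with $|a|,|b|\le a_0$ at $t=0$. While $T>0$,
(\ref{relax}) makes $a$ decrease and $b$ increase along their characteristics.
Since $b<a$, both stay in $[-a_0,a_0]$, and then (\ref{DT}) makes $T$ increase. By
continuity in each backward light cone, for all $t<t_*$,
\begin{equation}\label{apriori}
-a_0\le b<a\le a_0,\qquad
\inf T(0,\cdot)+t\cos a_0\le T\le\sup T(0,\cdot)+t .
\end{equation}
In particular $T_t$ and $T_x$ are bounded. Integrating (\ref{relax}) along any
characteristic gives
\begin{equation}\label{ell}
\int\delta\,dt\le\ell\equiv2\pi/\lambda_0 .
\end{equation}

\medskip
Case 1) $t_*<\infty$.

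From (\ref{relax}) we obtain
\begin{align*}
D_-\log\delta&=\partial_xc_--\tfrac12\lambda(\cos a+\cos b),\\
D_-(\delta a_x)&=-\tfrac12\lambda\big[(2\cos a+\cos b)\,\delta a_x
-\cos b\;\delta b_x\big]-\tfrac12V^2T_x\delta^2 .
\end{align*}
The equation for $D_+(\delta b_x)$ follows from $x\to-x$, $a\leftrightarrow-b$.
The pair $\delta a_x,\delta b_x$ obeys a linear system with bounded coefficients, so
it is bounded on $[0,t_*)$. If $\rho$ were bounded, $\delta$ would be bounded below.
The second derivatives of $T$ would then be bounded and the solution could be
continued. Hence $\rho$ is unbounded. The first identity shows that the second
derivatives of $T$ are unbounded too. This is a caustic. It occurs through loss of
hyperbolicity, in agreement with \cite{BGRV}.

\medskip
Case 2) $t_*=\infty$.

Let $a_\infty(\xi)$ be the limit of $a$ along the $(-)$-characteristic from
$(0,\xi)$, and $b_\infty(\xi)$ the limit of $b$ along the $(+)$-characteristic. By
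(\ref{ell}), the asymptotic velocities of these curves are $\sin a_\infty(\xi)$ and
$\sin b_\infty(\xi)$. Curves of one family do not cross, so $a_\infty$ and
$b_\infty$ are nondecreasing in $\xi$. We show that both vanish.

Suppose that $a_\infty(\xi)=\kappa>0$. Then $a\ge\kappa$ everywhere to the right of
that characteristic, and in particular for $x\ge\xi+t$. In this region
$D_+b\ge\frac12\lambda_0\sin\kappa$ as long as $b<0$. Put
$t_1=\pi/(\lambda_0\sin\kappa)$. The backward $(+)$-characteristic from any point
$(t_1,x)$ with $x\ge\xi+2t_1$ lies in the region, so $b(t_1,x)\ge0$. Hence
$T_x\le-\tan(\kappa/2)$ on a half-line, which contradicts $T>0$. Therefore
$a_\infty\le0$, and by reflection $b_\infty\ge0$.

Next take the $(+)$-characteristic from $\xi_1$ and the $(-)$-characteristic from
$\xi_2>\xi_1$. Since $\rho c_\pm-P=\pm V$, the energy between them is lost at the
rate $V$ through each side. By (\ref{apriori}), $V\le2e^{-t\cos a_0}$, so the total
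loss is at most $4/\cos a_0$. The initial energy is at least
$(\xi_2-\xi_1)\inf V(T(0,\cdot))$. If $\xi_2-\xi_1$ is large, the two curves
therefore never meet, and
\[
0\le b_\infty(\xi_1)\le a_\infty(\xi_2)\le0 .
\]
Either of $\xi_1,\xi_2$ may be chosen freely, so $a_\infty\equiv b_\infty\equiv0$.

The monotonicity in (\ref{relax}) is strict. It follows that
\begin{equation}\label{subsonic}
b<0<a
\end{equation}
at every point, including the initial line. By (\ref{dens}), $T_t<1$ everywhere.
Moreover $\delta>\sin a$, so $D_-\log\tan(a/2)\le-\lambda/2$. Since
$1-\lambda\le2e^{-2t\cos a_0}$, we get $a=O(e^{-t/2})$ uniformly in $x$, and
likewise $b=O(e^{-t/2})$. Thus $T_x=O(e^{-t/2})$ and $T_t=1+O(e^{-t})$, which give
$T=t+{\rm const}+O(e^{-t})$.

Finally, (\ref{dens}) and (\ref{subsonic}) imply
$|P|,|\Theta^{xx}|\le V=O(e^{-t})$. The transverse pressure $-Vw$ obeys the same
bound. By $\rho_t+P_x=0$, the energy in every fixed interval converges with error
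$O(e^{-t})$.

\medskip
For periodic data the lifespan can be bounded explicitly. Let $L$ be the period,
and let $E_L,P_L$ be the conserved energy and momentum in one period. Fix $t<t_*$.
By monotonicity and (\ref{ell}), the $(-)$-characteristic which ends where
$c_+(t,\cdot)$ is largest has displacement
\[
\int(c_+-\delta)\,dt\ge t\max c_+-\ell .
\]
The $(+)$-characteristic which ends where $c_-(t,\cdot)$ is smallest has
displacement at most $t\min c_-+\ell$. Translate the second curve by periods so
that it starts to the right of the first, within a distance $L$. It stays to the
right because $c_+>c_-$. Hence
\[
t\,(\max c_+-\min c_-)\le L+2\ell .
\]
All values of $P/\rho$ lie between $\min c_-$ and $\max c_+$. One of them is zero,
namely the value at an extremum of $T$. So $|P_L|/E_L\le(L+2\ell)/t$. We have proved
the following.

\begin{theorem}\label{t1}
For bounded smooth data satisfying {\rm(\ref{data})}, exactly one of two things
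happens.

{\rm(a)} At a finite time the energy density and the second derivatives of $T$
become unbounded, while $T$ and its first derivatives stay bounded.

{\rm(b)} The solution is regular for all $t\ge0$, and $T_t<1$ everywhere. Uniformly
in $x$,
\[
T=t+{\rm const}+O(e^{-t}),\qquad \Theta^{\mu\nu}=\rho\,U^\mu U^\nu+O(e^{-t}),
\]
and the energy in every bounded interval converges.

In particular, {\rm(a)} holds if $T_t\ge1$ at a single point. It also holds for
periodic data with $P_L\neq0$, and then
\[
t_*\le\Big(L+\frac{4\pi}{\lambda_0}\Big)\frac{E_L}{|P_L|}.
\]
\end{theorem}

Without plane symmetry we can prove a conditional version. Let $T$ be regular for
$t\ge0$ and periodic on $\R^p$, with $T>0$ and $T_t>0$. Assume that it turns into
pressureless matter, in the sense that $w\to0$ uniformly. Integrate over a cell, and
put $E=\int\rho$ and $N=\int\rho_mT_t$. From (\ref{eom}),
\[
\frac{dN}{dt}=\int\lambda Vw\ge0,\qquad \frac d{dt}\int\rho T=N .
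\]
The identity $\rho^2=(\rho_mT_t)^2+|P|^2+V^2(1+|\nabla T|^2)$ gives
$N\le E-\int|P|^2/2\rho$. Since $T_t^2\ge1-w^2$, we have $\min T\ge t-o(t)$, so the
nondecreasing function $N$ must tend to $E$. Hence $\int|P|^2/\rho\to0$, and the
conserved total momentum is zero.

\section{Solutions with a prescribed final density}

Consider any $p\ge1$, and let $\rho_\infty(x)$ be smooth, bounded with all
derivatives, and bounded below by a positive constant. We use (\ref{main}) with
$f=e^t$, and evolve away from the pole in $\sigma={\rm arcsinh}\,e^{-t}$.
Prescribing asymptotic data in this way is the Fuchsian method, familiar from
\cite{KR}. Guided by (\ref{pole}), put $u_0=(\rho_\infty^{-2}-1)/4$.

Here $Z=-\Omega\partial_\sigma$ and
$\Delta_M=\partial_\sigma^2+3(\Omega_\sigma/\Omega)\partial_\sigma$, where
$\Omega_\sigma/\Omega-1/\sigma$ is smooth. So (\ref{main}) has the form
\begin{equation}\label{EPD}
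u_{\sigma\sigma}+\frac3\sigma u_\sigma=g^{ij}u_{ij}+g^iu_{\sigma i}+g .
\end{equation}
The coefficients are smooth functions of $(\sigma,u,u_\sigma,\nabla u)$ down to
$\sigma=0$. At $\sigma=0$ and $u=u_0$ we have $g^{ij}=\rho_\infty^{-2}\delta^{ij}$,
so the equation is uniformly hyperbolic nearby.

First let $u_0$ have compact support. Solve (\ref{EPD}) from $\sigma=\sigma_1>0$
with $u=u_0$ and $u_\sigma=0$. Consider the usual energy
\[
\sum_{|\kappa|\le k}\int\big(|\partial^\kappa u_\sigma|^2
+g^{ij}\partial^\kappa u_i\,\partial^\kappa u_j+|\partial^\kappa u|^2\big)dx,
\qquad k>\frac p2+2 .
\]
The term $3u_\sigma/\sigma$ commutes with $\partial^\kappa$ and can only decrease
this energy. The only other place where $1/\sigma$ could enter the estimate is
through $u_{\sigma\sigma}$ in $\partial_\sigma g^{ij}$. But $g^{ij}$ contains
$u_\sigma$ only in the product $\Omega u_\sigma$, and $\Omega/\sigma$ is bounded.
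The energy estimate thus has constants independent of $\sigma_1$. The solutions
exist up to some $\sigma_0>0$ which is independent of $\sigma_1$, with uniform
bounds in every $H^k$.

For general $u_0$, multiply it by the translates of a fixed cutoff function. The
bounds are uniform in the translation. If $\sigma_0$ is small, finite propagation
speed lets us patch these solutions into one solution on $\R^p$, whose spatial
derivatives are all bounded independently of $\sigma_1$.

Equation (\ref{EPD}) now gives $(\sigma^3u_\sigma)_\sigma=O(\sigma^3)$. Hence
$u_\sigma=O(\sigma)$ and $u=u_0+O(\sigma^2)$, and the same holds for all spatial
derivatives. By the Arzel\`a--Ascoli theorem, a subsequence converges as
$\sigma_1\to0$ to a solution on $0<\sigma\le\sigma_0$ with these bounds. From
(\ref{coef}), $W^2=\rho_\infty^{-2}+O(\sigma^2)$. Also $\nabla T=O(\sigma^2)$ and
$Vw=V^2W=O(\sigma^2)$. Since $\sigma\sim e^{-t}$, we arrive at the following.

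\begin{theorem}\label{t2}
For every $p\ge1$ and every such $\rho_\infty$, there is a smooth regular solution
on a half-space $t\ge t_0$ for which, uniformly in $x$,
\[
T=t+\log2+O(e^{-2t}),\qquad
\Theta^{\mu\nu}=\rho_\infty(x)\,U^\mu U^\nu+O(e^{-2t}).
\]
\end{theorem}

\section{Eternal inhomogeneous solutions}

Consider $p\ge3$, and put $n=p-1$ and $r=|x|$. We look for a spherically symmetric
solution of (\ref{main}) on all of $M\times\R^p$. With $H=W^2-\Omega^2u_r^2$, the
equation becomes
\begin{equation}\label{rad}
u_{rr}+\frac nru_r+(1+\alpha_1)\Lambda u+\alpha_2Zu_r+\alpha_3u_r
+\frac nr\alpha_4u_r^3=0,
\end{equation}
\[
\alpha_1=\frac KH-1,\qquad \alpha_2=\frac{2Gu_r}H,\qquad
\alpha_3=\frac{(2Gh-F)u_r}H,\qquad \alpha_4=\frac{\Omega^2}H\ge0 .
\]
The $\alpha_i$ are smooth functions of the point of $M$ and of small $(u,Zu,u_r)$.
The first three vanish when $(u,Zu,u_r)=0$. So (\ref{rad}) is a quasilinear wave
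equation on $M$ in which $r$ plays the role of time. Evolution in a spatial variable
goes back to \cite{Kirch}. Slowly decaying radial waves were used to construct
time-periodic solutions in \cite{Scheider}.

We prescribe $u=\varphi$ and $u_r=0$ at $r=0$. Here $\varphi$ is an invariant
function which lies in every $H^k(M)$, and $\varepsilon=\|\varphi\|_{11}$ is small.
Uniqueness keeps $u$ invariant. Write
\[
|u|_k^2=\|u\|_{k+1}^2+\|u_r\|_k^2 .
\]
Since $\dim M=4$, the norm $|u|_4$ controls $u$ in $C^2(M)$ and $u_r$ in $C^1(M)$.
Constants below may depend on $p$ and $\mu$.

For even $k\ge4$, put $\tilde u=\Lambda^{k/2}u$ and
\[
{\cal E}_k[u]=\int_M\tilde u_r^2+(1+\alpha_1)\big(|\nabla_M\tilde u|^2
+q\tilde u^2\big).
\]
This is comparable to $|u|_k^2$ while $|u|_4$ is small. Apply $\Lambda^{k/2}$ to
(\ref{rad}), multiply by $\tilde u_r$ and integrate by parts. By the Moser estimates,
the commutators and the term $\Lambda^{k/2}(\alpha_3u_r)$ have $L^2$ norm at most
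$C|u|_4|u|_k$. The last term of (\ref{rad}) contributes at most
$Cr^{-1}\|u_r\|_\infty^2|u|_k$. The equation bounds $u_{rr}$, and hence
$\partial_r\alpha_1$, by $C(|u|_4+\|u_r\|_\infty/r)$. The term $nu_r/r$ has a
favourable sign. Therefore
\begin{equation}\label{en}
\frac d{dr}{\cal E}_k[u]\le C\Big(|u|_4+\frac{\|u_r\|_\infty}r\Big){\cal E}_k[u].
\end{equation}

We first construct the solution for $r\le1$. Impose the data at $r=r_0>0$ instead of
$r=0$. At each point of $M$, the function $z=u_r$ satisfies
\[
z_r+\frac nr(1+\alpha_4z^2)z=O(|u|_4),\qquad z(r_0)=0 .
\]
Hence $\|u_r\|_\infty\le Cr\sup_{[r_0,r]}|u|_4$. By (\ref{en}) and continuity, the
solution exists on $[r_0,1]$ with
\[
|u|_{10}+\|u_r\|_\infty/r+\|u_{rr}\|_\infty\le C\varepsilon .
\]
These bounds, and those on the higher norms, are uniform in $r_0$. A subsequence
converges as $r_0\to0$ to a solution with the same bounds and the required data.

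By interpolation, $u$, $u_r$ and their first two derivatives along $M$ are
continuous up to $r=0$. So (\ref{rad}) reads $(r^nu_r)_r=r^nJ$ with $J$ continuous.
Both $u_r/r$ and $u_{rr}$ then tend to $J|_{r=0}/(n+1)$. This shows that $u(t,|x|)$
is $C^2$ at $x=0$ and solves (\ref{main}) there.

For $r\ge1$ put $\chi=r^{n/2}u$. The norms $|\chi|_k$ and $r^{n/2}|u|_k$ are
comparable, and
\begin{equation}\label{chi}
\chi_{rr}+\Lambda\chi=\frac{n(n-2)}{4r^2}\chi-\alpha_1\Lambda\chi
-\Big(\alpha_2Z+\alpha_3+\frac nr\alpha_4u_r^2\Big)\Big(\chi_r-\frac n{2r}\chi\Big).
\end{equation}
The computation which gave (\ref{en}), with the same $\alpha_1$ in the energy, now
gives
\begin{equation}\label{en2}
\frac d{dr}{\cal E}_{10}[\chi]\le
C\Big(\frac{n-2}{r^2}+\frac{|\chi|_4}{r^{n/2}}\Big){\cal E}_{10}[\chi].
\end{equation}
At $r=1$ we have $|\chi|_{10}\le C_0\varepsilon$. It remains to prove that
$|\chi|_4\le C\varepsilon$ for all $r\ge1$. The solution is then global by the
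continuation criterion.

\medskip
Case 1) $p\ge4$.

Both $r^{-2}$ and $r^{-n/2}$ are integrable. So (\ref{en2}) and continuity give
$|\chi|_{10}\le C\varepsilon$ for all $r\ge1$.

\medskip
Case 2) $p=3$ and $\mu\neq0$.

We begin with estimates that hold for $p=3$ and every $\mu$. Assume that
$|\chi|_4\le2C_0\varepsilon$ on an interval $[1,R]$. For small $\varepsilon$,
(\ref{en2}) gives
\begin{equation}\label{grow}
|\chi|_{10}\le C\varepsilon r^\eta,\qquad \eta=\tfrac1{20}.
\end{equation}
Expanding the $\alpha_i$ to first order, we write (\ref{chi}) as
\[
\chi_{rr}+\Lambda\chi=r^{-1}Q+{\cal R},\qquad
\|{\cal R}\|_6\le Cr^{-2}\big(|\chi|_{10}^2+|\chi|_{10}^3\big).
\]
Here $Q$ is a quadratic expression in $\chi,Z\chi,\Lambda\chi,\chi_r,Z\chi_r$, with
smooth coefficients independent of $r$. Consequently
\begin{equation}\label{low}
\frac d{dr}|\chi|_4^2=\frac{\cal C}r+O(\varepsilon^3r^{-2+4\eta}),\qquad
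{\cal C}=2\int_M\Lambda^2\chi_r\,\Lambda^2Q .
\end{equation}
It suffices to show that
\begin{equation}\label{goal}
\Big|\int_1^{R'}\frac{\cal C}r\,dr\Big|\le C\varepsilon^3\qquad(R'\le R).
\end{equation}
Indeed, this gives $|\chi|_4^2\le C_0^2\varepsilon^2+C\varepsilon^3$, which improves
the assumption, so that it holds for every $R$.

For $\mu\ne0$ we use a normal form \cite{Shatah}. The exclusion of exceptional
parameter values follows the idea of \cite{DS}. Let $k_1^2<k_2^2<\cdots$ be the
eigenvalues of $\Lambda$ on invariant functions, with orthonormal eigenfunctions
$e_j$. We claim that, outside a countable set of $\mu$,
\begin{equation}\label{nonres}
\inf_{i,j,l}|k_l-k_i-k_j|>0 .
\end{equation}

Let $\sigma\in(0,\tau)$ be the distance from one pole, where $\tau=\int\Omega\,dt$.
Multiplication by $\Omega^{3/2}$ turns $\Lambda$ into
\begin{equation}\label{schr}
-\partial_\sigma^2+\Phi,\qquad
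\Phi=\frac{3\Omega_{\sigma\sigma}}{2\Omega}+\frac{3\Omega_\sigma^2}{4\Omega^2}+q .
\end{equation}
At each pole, $\Omega$ is a smooth odd function of the distance to the pole, with
unit slope. So $\Phi$ differs by a bounded function from
$\frac34(\pi/\tau)^2/\sin^2(\pi\sigma/\tau)$. This P\"oschl--Teller potential has the
eigenvalues $(\pi/\tau)^2(j+\frac12)^2$, $j\ge1$. By the min-max principle,
\begin{equation}\label{asym}
\kappa_j\equiv k_j\tau/\pi=j+\tfrac12+O(1/j).
\end{equation}

By (\ref{Lam}), the eigenvalue problem can also be written as
$-\psi''+\psi=k^2\Omega^2\psi$ with $\psi\in H^1(\R)$. After a shift of $t$, the weight
$\Omega^2$ is a constant multiple of
\[
m_\nu=\frac1{1+\nu\sinh^2t},
\]
where $\nu=\mu/(1+\mu)$ for $\mu>0$ and $\nu=-\mu$ for $\mu<0$. The constant does not
affect $\kappa_j$. The operators
$(1-\partial_t^2)^{-1/2}m_\nu(1-\partial_t^2)^{-1/2}$ are compact, self-adjoint and
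analytic in $\nu\in(0,\infty)$, and their eigenvalues are simple. Simple isolated
eigenvalues of an analytic family are analytic \cite{Kato}. The integral
$\int\sqrt{m_\nu}\,dt$ is analytic too. Hence every $\kappa_j$ is analytic on
$(0,\infty)$.

At $\nu=1$ the weight is $1/\cosh^2t$, the eigenfunctions are the Legendre functions
$P_j^1(\tanh t)$, and
\[
\kappa_j=\sqrt{j(j+1)}\in\big(j+\tfrac25,\,j+\tfrac12\big).
\]
There no $\kappa_j$ is an integer and no $\kappa_l-\kappa_i-\kappa_j$ vanishes. By
analyticity, the same is true for all $\nu$ outside a countable set. Let $\Sigma$ be
the corresponding set of $\mu\ne0$.

Take $\mu\notin\Sigma$, and suppose that $\kappa_l-\kappa_i-\kappa_j\to0$ along a
sequence with $i\le j$. The index $j$ cannot remain bounded, since there is no exact
resonance. Pass to a subsequence with $j,l\to\infty$. By (\ref{asym}), the distance
from $\kappa_i$ to the integers tends to zero. This is impossible, because that
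distance is positive for each $i$ and tends to $\frac12$ as $i\to\infty$. This proves
(\ref{nonres}).

Now put $z_j^\pm=\int_M(\chi_r\pm{\rm i}k_j\chi)e_j$, so that
\[
\frac{dz_j^\pm}{dr}=\pm{\rm i}k_jz_j^\pm+\int_M(r^{-1}Q+{\cal R})e_j .
\]
Since $H^4(M)$ is an algebra, $\cal C$ comes from a trilinear form which is bounded in
the norm $|\cdot|_5$. Hence
\[
{\cal C}=\sum c_{ijl}^{s_1s_2s_3}\,z_i^{s_1}z_j^{s_2}z_l^{s_3},\qquad
|c_{ijl}^{s_1s_2s_3}|\le C(k_ik_jk_l)^5,
\]
where the $s$'s are signs. Define $\cal B$ by dividing each term by
${\rm i}(s_1k_i+s_2k_j+s_3k_l)$. These divisors are bounded away from zero by
(\ref{nonres}). By (\ref{asym}) and the Cauchy--Schwarz inequality,
$\sum_jk_j^5|z_j^\pm|\le C|\chi|_6$. All the series therefore converge absolutely, and
\[
|{\cal B}|\le C|\chi|_6^3\le C\varepsilon^3r^{3\eta},\qquad
\Big|\frac{d\cal B}{dr}-{\cal C}\Big|\le C|\chi|_6^2\,\|r^{-1}Q+{\cal R}\|_6
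\le C\varepsilon^3r^{-1+4\eta}.
\]
Thus ${\cal C}/r=d({\cal B}/r)/dr+O(\varepsilon^3r^{-2+4\eta})$, which proves
(\ref{goal}).

\medskip
Case 3) $p=3$ and $\mu=0$.

Equations (\ref{grow}) and (\ref{low}) still hold, but the spectrum is now
continuous. We prove (\ref{goal}) by a Morawetz estimate \cite{Mor}. By (\ref{coef}),
every coefficient of $Q$ contains the factor $\Omega f=\Omega f'=1/\cosh\sigma$.
Moving all derivatives onto $Q$ and using H\"older's inequality, we get
\begin{equation}\label{loc}
|{\cal C}|\le C\|e^{-\sigma}\chi_r\|_0\,|\chi|_9^2
\le C\|e^{-2\sigma}\chi_r\|_0^{1/2}\,|\chi|_{10}^{5/2}.
\end{equation}
For $\Omega=\tanh\sigma$, the potential (\ref{schr}) is repulsive:
\[
\Phi=1+\frac3{\sinh^22\sigma},\qquad -\Phi_\sigma\ge48e^{-4\sigma}.
\]

Differentiate (\ref{chi}) in $r$ and put $y=\Omega^{3/2}\chi_r$. Then
$y_{rr}-y_{\sigma\sigma}+\Phi y=S$. In $L^2(d\sigma)$ we have
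\[
\|S\|\le Cr^{-1}|\chi|_{10}^2,\qquad \|y_r\|+\|y_\sigma\|\le C|\chi|_{10}.
\]
Since $y=O(\sigma^{3/2})$ and $y_\sigma=O(\sigma^{1/2})$ at the pole, no boundary terms
appear in the identity
\[
\frac d{dr}\int_0^\infty y_ry_\sigma\,d\sigma
=\frac12\int_0^\infty\Phi_\sigma y^2d\sigma+\int_0^\infty Sy_\sigma\,d\sigma .
\]
Integrate it over $I=[D,2D]\cap[1,R]$, where $D\ge1$. With (\ref{grow}) this gives
\[
\int_I\|e^{-2\sigma}\chi_r\|_0^2\,dr\le C\varepsilon^2D^{3\eta}.
\]
By (\ref{loc}) and H\"older's inequality in $r$,
\[
\int_I\frac{|{\cal C}|}r\,dr\le
CD^{-1}(\varepsilon D^\eta)^{5/2}D^{3/4}(\varepsilon^2D^{3\eta})^{1/4}
=C\varepsilon^3D^{-7/80}.
\]
Summing over $D=1,2,4,\dots$ proves (\ref{goal}).

\medskip
In all three cases we have obtained $|u|_4\le C\varepsilon(1+r)^{-n/2}$ for every
$r\ge0$. By (\ref{coef}), $W^2$ stays close to $1+\mu$, so the solution is regular.
The first and second derivatives of $\Omega u$ are bounded, and
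$|f'|,|f''|\le C\sqrt{1+f^2}$. Hence the first and second derivatives of $T$ are
bounded.

Near a pole, an invariant $C^2$ function differs from its value at the pole by
$O(e^{-2|t|})$, and $Zu=O(e^{-2|t|})$. The quantities $\nabla T$ and $Vw$ are of the
same order. This gives the limit of $\Theta^{\mu\nu}$, and we have proved the
following.

\begin{theorem}\label{t3}
Let $p\ge3$, and let $f$ be any of the waves of section 2. If $p=3$, assume that
$\mu$ lies outside the countable set $\Sigma$, which does not contain $0$. For every
invariant $\varphi\in\bigcap_kH^k(M)$ with $\varepsilon=\|\varphi\|_{11}$ small enough,
there is a spherically symmetric regular solution on all of $\R^{1+p}$ with
\[
\cT(t,0)=f(t)+\Omega(t)\varphi(t).
\]
The first and second derivatives of $T$ are bounded, and
\[
\frac{|\cT-f|}\Omega+\Big|\rho_m-\frac1{\sqrt{1+\mu}}\Big|
\le\frac{C\varepsilon}{(1+r)^{(p-1)/2}} .
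\]
At each end $t\to\pm\infty$ at which $|f|\to\infty$, there is a positive function
$\rho_\pm(r)$ such that, uniformly in $x$,
\[
\Theta^{\mu\nu}=\rho_\pm(r)\,U^\mu U^\nu+O(e^{-2|t|}).
\]
\end{theorem}

\section{Interpretation of the solutions}

Let us return to the laboratory frame, where the time used above is
$t'=\gamma(t-\beta x)$ and $\gamma=(1-\beta^2)^{-1/2}$. In Theorem \ref{t1} the field
is only required to be bounded along the front $x=vt$, so $v$ is the mean phase
velocity of an otherwise arbitrary rolling wave. Unless a caustic forms,
\[
P=\beta\rho+O(e^{-t'})
\]
at every point. The condition (\ref{subsonic}) says that an observer with velocity
$\beta$ must lie strictly inside the sound cone everywhere.

A periodic wave whose total momentum is not exactly $\beta$ times its total energy
must break. Such waves form an open dense subset of the periodic data obeying
(\ref{data}). Indeed, in the moving frame $P_L=-\int VT_x(T_t/w)\,dx$, and $T_t/w$ is
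strictly increasing in $T_t$. A small change of $T_t$ where $T_x\ne0$ therefore
changes $P_L$. In particular, every wave of \cite{CL} is unstable to caustic formation
while it rolls down.

The solutions of Theorem \ref{t2} have the laboratory densities
\[
\rho\simeq\gamma^2\rho_\infty\big(\gamma(x-\beta t),x_\perp\big),\qquad
P\simeq\beta\rho .
\]
A plane wave has uniform final density, so that its velocity can only be read from
the ratio $P/\rho$. Here a lump of any shape and contrast is actually transported at
$\beta$.

In Theorem \ref{t3}, the history $\Omega\varphi$ of the perturbation at the centre is
free. For example, it may be any small smooth function of compact support. For
$\varphi\neq0$ the solution is not a plane wave, because it tends to $f$ at large $r$
and differs from $f$ at $r=0$. If $\varphi$ is nonzero at the future pole, then
(\ref{pole}) shows that $\rho_+(0)\ne\rho_+(\infty)$, and a permanent inhomogeneity is
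left behind.

The three motions of \cite{CL} all persist. For $\mu>0$ the field bounces everywhere
without reaching the top. For $\mu<0$ it passes from one vacuum to the other at every
point. For $\mu=0$ the function $u$ is square integrable with its derivatives on the
cylindrical end. So the field tends to the top everywhere as $t\to-\infty$, and the
time-reversed solution settles there in the future.

\section{Conclusion}

The velocity $\beta=c^2/v$ is not a special property of plane travelling waves. For
bounded plane symmetric rolling data it is the only alternative to a caustic, and in
every dimension it can carry an arbitrary density profile. For $p\ge3$ there are
infinite-dimensional families of inhomogeneous solutions which pass through the entire
decay with bounded second derivatives.

Some questions remain open. Without plane symmetry, the necessity of the velocity law
was proved only for periodic solutions which are assumed to become pressureless. The
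eternal solutions have small amplitude and a slowly decaying tail, and no stability is
claimed for them. Our construction does not cover $p=1,2$, or the set $\Sigma$ for
$p=3$. All the statements concern the effective action, and their counterparts in
boundary conformal field theory have not been examined.

\end{document}
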